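\documentclass[prd,aps,amssymb,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{Flavor vacuum entanglement in bounded regions:\\ a cutoff-free volume law for boson mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Field mixing makes the flavor vacuum an entangled state of the fields with definite mass. This entanglement has been quantified for plane-wave modes, which fill all of space. We determine how much of it is present in a bounded region of the continuum, for any number of neutral scalar fields, any positive masses, any real mixing matrix and any division of the fields into two groups. In up to three space dimensions, the mutual information of the two groups in one and the same region is finite without any cutoff. For a convex region it equals twice the entropy density times the volume, up to a remainder bounded by the surface area. The distillable entanglement per unit volume tends to the entropy density, which we give exactly and maximize over all mixing matrices. In four or more space dimensions, the mutual information is infinite in every open region.
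\end{abstract}

\maketitle

\section{Introduction}

Oscillating neutrinos and mesons provide a natural setting for the study of quantum correlations, since a one-particle flavor state is entangled with respect to the modes of definite mass~\cite{entmix}. In Quantum Field Theory (QFT), mixing also affects the vacuum. The rotation of the fields contains a Bogoliubov transformation, and the flavor vacuum is a condensate of pairs, both for fermions~\cite{annals} and for bosons~\cite{bosonmix,Ji}.

The entanglement of this condensate was studied by Blasone, Illuminati, Luciano and Petruzziello~\cite{BILP}. For two neutral scalars, they obtained the von Neumann entropy of the mode $k=0$ to second order in the mass difference. They also found that, for small mixing, the state resembles the thermal vacuum of Thermo Field Dynamics (TFD)~\cite{tfd}. The entropy of all modes was left as an open problem and was expected to diverge in the ultraviolet.

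The same state appears in the literature on ``field-space entanglement''. Mollabashi, Shiba and Takayanagi~\cite{MST} computed the exact entropy of two scalars with a non-diagonal mass matrix, and found that its density is finite precisely in $d\le3$ space dimensions. Their formula thus answers the question of Ref.~\cite{BILP} for two fields. Later work treated $N$ fields with special kinetic mixings~\cite{MM}, holographic aspects~\cite{Taylor} and perturbative methods~\cite{Brister}.

These calculations trace out a species over the whole of space. They do not say which correlations are available to observers confined to a bounded region. There, the entropies of the two species and of their union are all infinite, because of the entanglement across the boundary. Monotonicity does not help, since the entropy of the whole space is infinite too, and a periodic box changes the state. Known finiteness theorems for entanglement measures in QFT~\cite{HS} concern regions at a positive distance, whereas here both parties occupy the same region. The closest local results we know of are the local equivalence of free vacua with different masses~\cite{EF} and, for classical Euclidean fields, the finiteness and volume scaling of the relative entropy between different masses~\cite{SF}.

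In the present work we solve the local problem for $N$ mixed scalars divided into two groups. We prove that, for $d\le3$, the mutual information $I(\La)$ of the groups in a bounded region $\La$ is finite, and that for convex regions
\be
I(\La)=2s\,|\La|+O(|\partial\La|)\,,
\ee
where $s$ is the entropy density. We show that the volume term is distillable entanglement, and that $I(\La)=\infty$ for $d\ge4$. No expansion in masses or mixing angles is made.

In Sec.~\ref{BM} we recall the formalism of boson mixing. In Sec.~\ref{EntFV} we compute $s$ and its maximum over mixing matrices. The main result is stated and proved in Sec.~\ref{Loc}, and Sec.~\ref{Conc} contains the conclusions. Two estimates are proved in the Appendices. We set $c=\hbar=1$, use natural logarithms and write $\int_k=\int d^dk/(2\pi)^d$.

\section{Mixing of bosonic fields}
\label{BM}

Consider $N$ neutral scalar fields $\phi_j$ in $d$ space dimensions, with masses $0<m\equiv m_1\le\dots\le m_N$ and frequencies $\om_{k,j}=(k^2+m_j^2)^{1/2}$. The flavor fields and their momenta are
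\be
\phi_\sigma=\sum_jR_{\sigma j}\,\phi_j\,,\qquad \pi_\sigma=\sum_jR_{\sigma j}\,\pi_j\,,\qquad R\in SO(N)\,.
\ee
As in Refs.~\cite{bosonmix,BILP}, the $\sigma$-th flavor field is expanded with the frequency $\om_{k,\sigma}$. The flavor vacuum at $t=0$ is then annihilated by $\om_{k,\sigma}\hat\phi_\sigma(k)+i\hat\pi_\sigma(k)$ for all $k$ and $\sigma$, where a hat denotes the Fourier transform. In terms of the mass fields, it is the Gaussian state with wave functional $\exp(-\frac12\int_k\hat\phi^\dagger\Om\,\hat\phi)$, where
\be\label{Om}
\Om(k)=\sqrt{k^2+M}\,,\qquad M=R^T\mathrm{diag}(m_1^2,\dots,m_N^2)\,R\,.
\ee
The covariances of the fields and of the momenta are $\Om^{-1}/2$ and $\Om/2$, and the symmetrized mixed covariance vanishes. Other choices of the mass parameters in the flavor expansion~\cite{Ji} only change the positive matrix $M$. Flavor vacua at other times are related to this one by the free evolution, which acts on each mass field separately, so we keep $t=0$.

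We divide the mass fields into two groups $a$ and $b$, with $n_a\le n_b$ members, and label matrix blocks accordingly. If $M_{ab}=0$ the state is a product, so we assume $M_{ab}\ne0$. The case of Ref.~\cite{BILP} is $N=2$, with $R$ a rotation by $\theta$. There, the relevant Bogoliubov coefficient is $|V_k|=|\om_{k,1}-\om_{k,2}|/(2\sqrt{\om_{k,1}\om_{k,2}})$.

We shall use the standard formula for the entropy of a Gaussian state of finitely many oscillators~\cite{HW}. If the covariances are $Q/2$ and $P/2$, with no mixed term, then
\be\label{h}
S=\sum_ih(\nu_i)\,,\qquad h(\nu)=\frac{\nu+1}2\ln\frac{\nu+1}2-\frac{\nu-1}2\ln\frac{\nu-1}2\,,
\ee
where $\nu_i^2\ge1$ are the eigenvalues of $QP$.

\section{Entanglement of the flavor vacuum}
\label{EntFV}

We begin with the plane-wave modes, for which the normal form of pure Gaussian states~\cite{HW,BR} applies. Let $\tanh2\vartheta_{k,i}$, $i=1,\dots,n_a$, be the singular values of $\Om_{aa}^{-1/2}\Om_{ab}\Om_{bb}^{-1/2}$ in decreasing order. By the singular value decomposition, linear changes of variables within each group reduce the wave function of a real mode to unentangled Gaussians times $n_a$ factors
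\be
\exp\left[-\tfrac12(x^2+y^2)\cosh2\vartheta_{k,i}+xy\sinh2\vartheta_{k,i}\right].
\ee
Each factor is a TFD vacuum with angle $\vartheta_{k,i}$. Hence the resemblance noticed in Ref.~\cite{BILP} becomes an identity after operations internal to each group, with a temperature that depends on the mode. The entropy per mode and the entropy density are
\be\label{s}
s_k=\sum_{i=1}^{n_a}h(\nu_{k,i})\,,\qquad \nu_{k,i}=\cosh2\vartheta_{k,i}\,,\qquad s=\int_ks_k\,.
\ee
Equivalently, the $\nu_{k,i}^2$ are the eigenvalues of $(\Om^{-1})_{aa}\Om_{aa}$.

For $N=2$ this gives $\nu_k^2=1+\sin^22\theta\,|V_k|^2$, which is the result of Ref.~\cite{MST}. If $m_2=m(1+\varepsilon)$, the occupation number $(\nu_k-1)/2$ equals $\varepsilon^2\sin^22\theta\,m^4/(16\om_{k,1}^4)$ up to a relative error $O(\varepsilon)$. At $k=0$ this is the small eigenvalue found in Ref.~\cite{BILP}. In $d=3$, integration over $k$ gives
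\be
s=\frac{m^3\varepsilon^2\sin^22\theta}{128\pi}\left[3+\ln\frac{256}{\varepsilon^2\sin^22\theta}\right]+O(\varepsilon^3\ln\varepsilon)\,.
\ee

Let us now vary the mixing matrix. Let $Z$ equal $+1$ on $a$ and $-1$ on $b$. In the normal form one sees that $\Om^{-1}Z\Om Z$ has the eigenvalues $e^{\pm4\vartheta_{k,i}}$, the others being $1$. For positive matrices, the product of the $n$ largest eigenvalues of $AB$ is at most the product of the $n$ largest eigenvalues of $A$ and of $B$~\cite{Bhatia}. Therefore
\be\label{major}
\sum_{i=1}^n4\vartheta_{k,i}\le\sum_{i=1}^n\ln\frac{\om_{k,N+1-i}}{\om_{k,i}}\,,\qquad n\le n_a\,.
\ee
Bounds of this type are familiar from the theory of canonical correlations~\cite{Ando}. The function $\vartheta\mapsto h(\cosh2\vartheta)$ is increasing and convex, since its derivative is $2y/\sinh y$ with $y=\ln\coth\vartheta$. The weak majorization~\eqref{major} thus implies
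\be\label{max}
s_k\le\sum_{i=1}^{n_a}h\left(\frac{\om_{k,i}+\om_{k,N+1-i}}{2\sqrt{\om_{k,i}\,\om_{k,N+1-i}}}\right).
\ee
Equality holds for all $k$ at once if $M$ consists of $n_a$ maximally mixed $2\times2$ blocks across the partition, with the masses $m_i$ and $m_{N+1-i}$ in the $i$-th block, and of unmixed fields. This extends the optimal angle $\theta=\pi/4$ of Ref.~\cite{BILP} to any number of flavors.

Finally, Eq.~\eqref{major} with $n=1$ yields
\be\label{UV}
\nu_{k,i}^2-1\le\frac{(m_N^2-m_1^2)^2}{16\,\om_{k,1}^4}\,,
\ee
so that $s$ is finite for $d\le3$.

\section{Entanglement in a bounded region}
\label{Loc}

Let $\La\subset\mathbb R^d$ be open and bounded. A finite-dimensional space $\cE$ of real functions in $C_c^\infty(\La)$ defines finitely many oscillators $\phi_j(f),\pi_j(f)$, with $f$ in an orthonormal basis of $\cE$. The flavor vacuum induces a density matrix on them. We define
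\be\label{defI}
I(\La)=\sup_{\cE}\left[S(a_\cE)+S(b_\cE)-S(a_\cE b_\cE)\right].
\ee
The supremum runs over all localized modes, so no cutoff is involved. This quantity is Araki's relative entropy between the state in $\La$ and the product of its two marginals~\cite{OP}, although we only need Eq.~\eqref{defI}.

Likewise, $E_D(\La)$ denotes the supremum of the distillable entanglement between $a_\cE$ and $b_\cE$, over $\cE$ and over local channels from the two parties to finite-dimensional systems. Here and below, a local operation is one that acts on a single group.

For $0\le\la<1$ we put $\delta=1-\la$ and
\be\label{j}
j(\la)=\int_k\sum_{i=1}^{n_a}\ln\frac{\nu_{k,i}^2-\la^2}{1-\la^2}\,,\qquad \ell(\la)=\frac4m\left(3+\operatorname{artanh}\la\right).
\ee
We write $\La_r$ for the set of points at distance less than $r$ from $\La$, and $\La_{-r}$ for the set of points at distance greater than $r$ from its complement. The letter $C$ denotes constants that depend on $d$, $M$ and the partition, but not on $\La$ or $\la$.

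\medskip\noindent{\bf Theorem.} {\it For $d\le3$ the following statements hold.

(i) For every bounded open $\La$,
\be\label{upper}
I(\La)\le\int_0^1d\la\;j(\la)\,|\La_{\ell(\la)}|<\infty\,.
\ee

(ii) For every bounded open convex $\La$ that contains a ball of radius $1/m$,
\be\label{main}
\bigl|\,I(\La)-2s\,|\La|\,\bigr|\le C\,|\partial\La|\,.
\ee

(iii) For the same regions, $E_D(\La)\le s|\La|+C|\partial\La|$. Moreover, $E_D(\La)/|\La|\to s$ along every sequence of such regions whose inradius tends to infinity.

For $d\ge4$, on the other hand:

(iv) $I(\La)=\infty$ for every non-empty bounded open $\La$.}
\medskip

For $d=1$ we set $|\partial\La|=2$. We use three elementary properties of a convex set with inradius $\rho\ge1/m$. They follow from the monotonicity of the surface area of convex sets under inclusion and from the divergence theorem:
\be\label{convex}
|\La|-|\La_{-r}|\le r|\partial\La|\,,\qquad |\La_r|-|\La|\le r(1+mr)^{d-1}|\partial\La|\,,\qquad |\partial\La|\le d\,|\La|/\rho\,.
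\ee

\medskip\noindent{\it Reduction to determinants.} Differentiation in $\nu$ shows that
\be\label{hint}
h(\nu)=\frac12\int_0^1d\la\,\ln\frac{\nu^2-\la^2}{1-\la^2}\,.
\ee
The resulting representation of Gaussian entropies can be found in Ref.~\cite{Rubboli}. From Eqs.~\eqref{hint} and~\eqref{UV}, and a rescaling of $k$, we have for $d\le3$
\be\label{jbound}
\int_0^1j(\la)\,d\la=2s\,,\qquad j(\la)\le n_a\int_k\ln\Bigl(1+\frac{C}{\delta k^4}\Bigr)\le C\delta^{-3/4}\,.
\ee

Consider complex test functions $F=(f,g)$, where $f$ smears the fields and $g$ the momenta. On them we define the Hermitian form
\be
W[F]=\int_k\hat F^\dagger W(k)\hat F\,,\qquad W(k)=\begin{pmatrix}\Om^{-1}&i\la\\-i\la&\Om\end{pmatrix}.
\ee
Since $W(k)$ lies between $\delta$ and $2$ times $\mathrm{diag}(\Om^{-1},\Om)$, we have
\be\label{norms}
C^{-1}\delta\,\|F\|^2_{H^{-1}}\le W[F]\le C\,\|F\|^2_{H^1}\,.
\ee
Let $\cT_a(\La)=C_c^\infty(\La;\mathbb C^{2n_a})$ and $\cT_b(\La)=C_c^\infty(\La;\mathbb C^{2n_b})$ be the test functions of the two groups. For finite-dimensional subspaces $X\subset\cT_a(\La)$ and $Y\subset\cT_b(\La)$, set
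\be\label{J}
J_\la(X,Y)=\frac12\ln\frac{\det W|_X\,\det W|_Y}{\det W|_{X\oplus Y}}=\frac12\ln\frac{\det W|_Y}{\det W^X|_Y}\,,\qquad W^X[G]=\min_{F\in X}W[F\oplus G]\,.
\ee
The second expression shows that $J_\la$ increases with $X$. By symmetry it also increases with $Y$. Let $I_\la(\La)$ be its supremum over $X$ and $Y$.

If $X$ and $Y$ consist of all test functions built from one space $\cE$, each of the three determinants has the form $\det(QP-\la^2)$. By Eqs.~\eqref{h} and~\eqref{hint}, the bracket in Eq.~\eqref{defI} is then $\int_0^1J_\la\,d\la$. Take an increasing sequence of spaces $\cE$ whose union is dense in the $H^1$ norm. By Eq.~\eqref{norms}, $J_\la$ increases to $I_\la(\La)$ along this sequence. Monotone convergence gives
\be\label{Iint}
I(\La)=\int_0^1I_\la(\La)\,d\la\,.
\ee

Let $W_a$, $W_b$ and $W_{ab}$ be the blocks of $W(k)$ with respect to the two groups. Define the Fourier multipliers $K=W_a^{-1}W_{ab}$ and $D=W_b-W_{ab}^\dagger K$, and let $D[G]=\int_k\hat G^\dagger D\hat G$. Completing the square,
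\be\label{square}
W[F\oplus G]=D[G]+W[F+KG]\,.
\ee
We have $\det W(k)=(1-\la^2)^N$, $\det W_a=\prod_i(\nu_{k,i}^2-\la^2)$ and $\det W_b=(1-\la^2)^{n_b-n_a}\det W_a$. Since $\det D=\det W/\det W_a$, it follows that
\be\label{trace}
\int_k\ln\frac{\det W_b(k)}{\det D(k)}=2j(\la)\,.
\ee

It remains to count how many localized modes are available at a given momentum. The next lemma shows that this number is the volume, up to a boundary layer of thickness $\ell$. The layer is uniform in $k$, and it grows only logarithmically as the form degenerates at $\la=1$. This is what removes the need for a cutoff.

\medskip\noindent{\bf Lemma 1.} {\it Let $\La$ be bounded and open, $k\in\mathbb R^d$ and $\ell=\ell(\la)$.

(a) Every $F\in C_c^\infty(\La;\mathbb C^{2N})$ satisfies $\hat F(k)^\dagger W(k)\hat F(k)\le|\La_\ell|\,W[F]$.

(b) For $w\in\mathbb C^{2N}$ and $0<v<|\La_{-\ell}|$, there is $F\in C_c^\infty(\La;\mathbb C^{2N})$ with $\hat F(k)=vw$ and $W[F]\le v\,w^\dagger W(k)w$.}
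\medskip

The proof is in Appendix~\ref{AppA}. We combine the lemma with Jensen's inequality, in the manner of Berezin's trace inequality and of the classical approach to Szeg\H o's theorem~\cite{Berezin}.

\medskip\noindent{\it Proof of (i).} Choose a basis $G_n$ of $Y$ that is orthonormal for $W$ and orthogonal for $D$. Put $u_n=W_b^{1/2}\hat G_n$ and $H=-\ln(W_b^{-1/2}DW_b^{-1/2})\ge0$. By Eq.~\eqref{square}, $W^X\ge D$. Jensen's inequality then gives
\be
2J_\la(X,Y)\le-\sum_n\ln D[G_n]\le\int_k\sum_nu_n(k)^\dagger H(k)\,u_n(k)\,.
\ee
For a unit vector $e$, the sum $\sum_n|e^\dagger u_n(k)|^2$ is the maximum of $|e^\dagger W_b(k)^{1/2}\hat G(k)|^2$ over $G\in Y$ with $W[G]=1$. By Lemma 1(a), it is at most $|\La_\ell|$. Hence $2J_\la\le|\La_\ell|\int_k\tr H=2j(\la)|\La_\ell|$, by Eq.~\eqref{trace}. Equation~\eqref{Iint} now gives the bound~\eqref{upper}. The integral converges by Eq.~\eqref{jbound}, because $|\La_\ell|$ grows at most like a power of $\ln(1/\delta)$.

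\medskip\noindent{\it Proof of (ii).} The upper bound follows from (i) and Eqs.~\eqref{convex} and~\eqref{jbound}. For the lower bound we must control the information about $b$ that is stored in the fields $a$ outside $\La$. This is done by the following estimate, proved in Appendix~\ref{AppB}.

\medskip\noindent{\bf Lemma 2.} {\it Let $\La$ be bounded, open and convex, and let $r=4\delta^{-1/8}/m$. Every finite $W$-orthonormal family $G_n$ in $\cT_b(\La_{-r})$ satisfies}
\be\label{lem2}
\sum_n\ \inf_{F\in\cT_a(\La)}W[F+KG_n]\le C\,\delta^{-2/3}\,|\partial\La|\,.
\ee

Take a finite-dimensional $Y\subset\cT_b(\La_{-r})$ and let $X$ exhaust $\cT_a(\La)$. Then $W^X$ decreases to the form $W^\La[G]=\inf_{F\in\cT_a(\La)}W[F\oplus G]$. Choose a basis $G_n$ of $Y$ that is orthonormal for $W^\La$ and orthogonal for $W$, and set
\be
\mu_n=W[G_n]\ge1\,,\qquad \alpha_n=D[G_n]\in(0,1]\,.
\ee
By Eq.~\eqref{J}, $2I_\la(\La)\ge\sum_n\ln\mu_n$.

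This time put $u_n=D^{1/2}\hat G_n$ and $H'=\ln(D^{-1/2}W_bD^{-1/2})\ge0$. The vector $u_n$ has squared norm $\alpha_n$, so Jensen's inequality gives
\be\label{jensen}
\int_ku_n^\dagger H'u_n\le\alpha_n\ln\frac{\mu_n}{\alpha_n}\le\ln\mu_n+(1-\alpha_n)(1-\ln\mu_n)\le\ln\mu_n+\frac{1-\alpha_n}{\mu_n}\,.
\ee
Here we used $-\alpha\ln\alpha\le1-\alpha$ and $1-\ln\mu\le1/\mu$. By Eq.~\eqref{square}, the last term equals $\inf_FW[F+KG_n/\sqrt{\mu_n}]$. The functions $G_n/\sqrt{\mu_n}$ are $W$-orthonormal, so Lemma 2 bounds the sum of these terms.

Next we bound the left side of Eq.~\eqref{jensen} from below. For a unit vector $e$,
\be\label{ratio}
\sum_n|e^\dagger u_n(k)|^2=\max_{0\neq G\in Y}\frac{|e^\dagger D(k)^{1/2}\hat G(k)|^2}{W^\La[G]}\,.
\ee
Let $w_b=D(k)^{-1/2}e$ and $w=(-K(k)w_b)\oplus w_b$, so that $w^\dagger W(k)w=1$. Apply Lemma 1(b) to the region $\La_{-r}$. For any $0<v<|\La_{-r-\ell}|$ it provides $F\oplus G$ supported in $\La_{-r}$, with $\hat G(k)=vw_b$ and $W^\La[G]\le W[F\oplus G]\le v$. For this $G$, the ratio in Eq.~\eqref{ratio} is at least $v$.

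Now let $Y$ increase to an $H^1$-dense subspace of $\cT_b(\La_{-r})$. The ratio is continuous in $G$, so for every $k$ and $e$ the limit of Eq.~\eqref{ratio} is at least $|\La_{-r-\ell}|$. Summing Eq.~\eqref{jensen} over $n$, and using Fatou's lemma and Eq.~\eqref{trace}, we obtain
\be
I_\la(\La)\ge j(\la)\,|\La_{-r-\ell}|-C\delta^{-2/3}|\partial\La|\ge j(\la)\,|\La|-\left[j(\la)(r+\ell)+C\delta^{-2/3}\right]|\partial\La|\,.
\ee
By Eq.~\eqref{jbound}, the bracket is at most $C\delta^{-7/8}$, which is integrable in $\la$. This proves Eq.~\eqref{main}.

\medskip\noindent{\it Proof of (iii).} In finite dimensions, distillable entanglement is at most half the mutual information~\cite{CW}. Local channels do not increase the latter, so the upper bound follows from (ii).

For the lower bound we use the hashing inequality~\cite{DW}: the distillable entanglement is at least $-S(b|a)=S(a)-S(ab)$. To apply it to finitely many oscillators, let each party keep its state if it has at most $n$ quanta and reset it to the vacuum otherwise. The truncated states converge in trace norm with bounded energy, so their entropies converge~\cite{Winter}. Thus $E_D(\La)\ge-S(b_\cE|a_\cE)$ for every $\cE$. By continuity of the covariances, $\cE$ may also be taken in the $H^1$ closure of $C_c^\infty(\La)$.

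Fix $L$ and $\kappa$. In each cube of a grid of side $L$ that lies in $\La$, take the orthonormal modes
\be
e_q(x)=\prod_{i=1}^d\sqrt{2/L}\,\sin(q_ix_i)\,,\qquad q_i\in\frac\pi L\{1,2,\dots\}\,,\qquad|q|\le\kappa\,,
\ee
where $x$ is measured from a corner and $e_q$ vanishes outside the cube. Strong subadditivity shows that $-S(b_\cE|a_\cE)$ is at least the sum of the values of $-S(b|a)$ for the individual modes.

A single mode has covariances $\frac12\int_p|\hat e_q(p)|^2\,\Om(p)^{\mp1}$. The Fourier transform of the probability measure $|\hat e_q|^2$ is, for $|y_i|\le L$,
\be
\prod_i\left[\Bigl(1-\frac{|y_i|}L\Bigr)\cos q_iy_i+\frac{\sin q_i|y_i|}{q_iL}\right],
\ee
which tends to $\prod_i\cos q_iy_i$ as $L\to\infty$, uniformly in $q$. The second moment of the measure is $q^2$, while $\Om$ grows linearly and depends only on $|p|$. Hence the covariances tend to $\frac12\Om(q)^{\mp1}$, uniformly for $|q|\le\kappa$. The limiting state is pure, so $-S(b|a)$ tends to $s_q$.

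Each cube therefore contributes at least $L^d\bigl(\int_{|k|\le\kappa}s_k-o(1)\bigr)$. The cubes cover $\La_{-L\sqrt d}$ up to a null set, and by Eq.~\eqref{convex} this set fills a fraction of $\La$ that tends to $1$. Letting first the inradius, then $L$, and finally $\kappa$ tend to infinity gives $\liminf E_D(\La)/|\La|\ge s$.

\medskip\noindent{\it Proof of (iv).} Choose $i\in a$ and $l\in b$ with $M_{il}\ne0$, and a non-zero $\chi\in C_c^\infty(\La)$. For $n$ in a finite subset of $\mathbb Z^d$, let $g_n=(1+|n|)^{-1/2}\chi(x)e^{in\cdot x}$. Let $X$ and $Y$ be spanned by the test functions that smear only $\pi_i$, respectively only $\pi_l$, with the $g_n$. On $X\oplus Y$ the form $W$ does not depend on $\la$. Call the blocks of its matrix $A_X$, $A_Y$ and $A_{XY}$.

Multiplication by $\chi$ is bounded from periodic $H^s$ to $H^s(\mathbb R^d)$ for $s=0,1$, and hence for $s=1/2$. Thus $\|A_X\|$ and $\|A_Y\|$ are bounded by a constant $c_\chi$ that does not depend on the chosen subset. If $y_n$ are the singular values of $A_X^{-1/2}A_{XY}A_Y^{-1/2}$, then
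\be
2J_\la=-\sum_n\ln(1-y_n^2)\ge\sum_ny_n^2\ge c_\chi^{-2}\sum_n|(A_{XY})_{nn}|^2\,.
\ee
Since $\Om_{il}(p)=M_{il}/(2|p|)+O(|p|^{-3})$, we have $(A_{XY})_{nn}\sim M_{il}\|\chi\|_2^2/(2|n|^2)$ for large $n$. The sum of $|n|^{-4}$ over $\mathbb Z^d$ diverges for $d\ge4$. Hence $I_\la(\La)=\infty$ for all $\la$, and Eq.~\eqref{Iint} completes the proof.

\section{Conclusions}
\label{Conc}

We have shown that the entanglement of the bosonic flavor vacuum is a local property of the continuum theory. In the physical dimension, the mutual information between two groups of mass fields is finite in every bounded region, although each of the three entropies that formally compose it diverges. For convex regions it is extensive, with a remainder bounded by the area. Observers confined to a large region can distill entanglement at the rate $s$ per unit volume, which is the optimal rate. Equation~\eqref{max} identifies a mixing pattern that makes this rate largest.

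The proofs use only the form~\eqref{Om} of the state. They therefore apply to the ordinary vacuum of any free scalar fields with a positive mass matrix. In particular, they give the local entanglement between the flavor fields in the mass vacuum, and the local version of the field-space entropy of Ref.~\cite{MST}.

Some questions remain open. We have bounded the area term of $I(\La)$, but have not computed its coefficient. For $E_D(\La)$, our lower bound contains only the volume term. The boundary layer in Lemma 1 has a thickness proportional to $1/m$, so a massless field requires a different argument. Finally, the lemma rests on finite propagation speed, which suggests that the method can be adapted to mixing on static curved backgrounds.

\appendix
\section{Localized modes}
\label{AppA}

Here we prove Lemma 1. The idea is to average the Klein-Gordon evolution over a short time, a device familiar from spectral geometry~\cite{CGT}.

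The constant rotation $R$ preserves supports and splits $W$ into $N$ forms, one for each flavor. It is therefore enough to treat one field with frequency $\om_p\ge m$ and to add the results. Define
\be\label{Gamma}
u(p)=\begin{pmatrix}u_+\\u_-\end{pmatrix}=\Gamma(p)\hat F(p)\,,\qquad \Gamma(p)=\frac1{\sqrt2}\begin{pmatrix}\om_p^{-1/2}&i\om_p^{1/2}\\ \om_p^{-1/2}&-i\om_p^{1/2}\end{pmatrix}.
\ee
Then $\hat F^\dagger W\hat F=(1+\la)|u_+|^2+(1-\la)|u_-|^2\equiv|u|_\la^2$.

Let $\mathcal U(t)$ act by $u_\pm\to e^{\mp i\om_pt}u_\pm$, and let $\mathcal U_p(t)$ be its matrix at momentum $p$. This is the Klein-Gordon evolution of the Cauchy data $(g,\dot g)=(g,-f)$, so it enlarges supports by at most $|t|$. Two different momenta are related by a Bogoliubov matrix,
\be
\Gamma(k)\Gamma(p)^{-1}=\begin{pmatrix}U&V\\V&U\end{pmatrix},\qquad U=\frac{\om_p+\om_k}{2\sqrt{\om_k\om_p}}\,,\qquad V=\frac{\Delta}{2\sqrt{\om_k\om_p}}\,,\qquad\Delta=\om_p-\om_k\,.
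\ee
For an even probability density $\eta(t)$, it follows that
\be\label{T}
T(k,p)\equiv\int dt\,\eta(t)\,\Gamma(k)\,\mathcal U_k(-t)\,\mathcal U_p(t)\,\Gamma(p)^{-1}=\begin{pmatrix}U\hat\eta(\Delta)&V\hat\eta(\om_k+\om_p)\\V\hat\eta(\om_k+\om_p)&U\hat\eta(\Delta)\end{pmatrix}.
\ee
We claim that, for fixed $k$, one can choose $\eta$ supported in $(-\ell,\ell)$ such that $T(k,p)$ and $T(p,k)$ are contractions for $|\cdot|_\la$, for all $p$.

Put $\gamma=\sqrt{(1+\la)/(1-\la)}=e^{\operatorname{artanh}\la}$. Let $n$ be the smallest integer with $n\ge3$ and $e^{n-1}\ge\gamma$, so that $n\le3+\operatorname{artanh}\la$. Let $t_0$ be the smallest multiple of $\pi/(2\om_k)$ with $t_0\ge\sqrt3\,e/(2m)$. Then $t_0\le(\sqrt3\,e+\pi)/(2m)<4/m$. We take for $\eta$ the $n$-fold convolution of the uniform density on $[-t_0,t_0]$. It is supported in $[-nt_0,nt_0]\subset(-\ell,\ell)$, and
\be
\hat\eta(\xi)=\left(\frac{\sin\xi t_0}{\xi t_0}\right)^n.
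\ee
Set $z=|\Delta|/(\om_k+\om_p)$ and $y=|\Delta|/(2m)$. Then $z\le\min(1,y)$, $|V|=Uz$ and $U^2\le1+y^2$. Because $2\om_kt_0$ is a multiple of $\pi$, we also have $|\hat\eta(\om_k+\om_p)|=z^n|\hat\eta(\Delta)|$.

The inequality $(\sin x/x)^2\le(1+x^2/3)^{-1}$ and the choice of $t_0$ give $|\hat\eta(\Delta)|\le(1+e^2y^2)^{-n/2}$. Bounding the diagonal and off-diagonal parts of Eq.~\eqref{T} separately, we find
\be
\|T(k,p)\|_\la\le U|\hat\eta(\Delta)|\,(1+\gamma z^{n+1})\le\frac{1+(ey)^{n-1}}{(1+e^2y^2)^{(n-1)/2}}\le1\,,
\ee
where the last step uses $n\ge3$. With the same $\eta$, the matrix $T(p,k)$ differs only by the sign of $V$. This proves the claim.

To prove (a), note that $\mathcal U(t)F$ is supported in $\La_\ell$ for $|t|<\ell$. It is thus unchanged by multiplication with the indicator function $1_{\La_\ell}$. We write this identity in momentum space, apply $\Gamma(k)\mathcal U_k(-t)$ and average over $t$. The result is
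\be
u(k)=\int_p\hat1_{\La_\ell}(k-p)\,T(k,p)\,u(p)\,.
\ee
The Cauchy-Schwarz and Parseval relations give $|u(k)|_\la^2\le|\La_\ell|\int_p|u(p)|_\la^2$, which is (a).

To prove (b), choose $\chi\in C_c^\infty(\La_{-\ell})$ with $0\le\chi\le1$ and $\int\chi=v$, and set
\be
F=\int dt\,\eta(t)\,\mathcal U(-t)\left[\chi(x)\,e^{ik\cdot x}\,\mathcal U_k(t)\,w\right].
\ee
This function is smooth and has compact support in $\La$. Its amplitude is $u(p)=\hat\chi(p-k)\,T(p,k)\,\Gamma(k)w$. Since $T(k,k)=1$, we have $\hat F(k)=vw$. Since $T(p,k)$ is a contraction, $W[F]\le\|\chi\|_2^2\,w^\dagger W(k)w\le v\,w^\dagger W(k)w$.

\section{The boundary estimate}
\label{AppB}

Here we prove Lemma 2. We use units with $m=1$, and constants may also depend on orders of differentiation. For functions $\Phi$ of the group $a$, define the seminorm
\be
\|\Phi\|_*^2=\inf_{F\in\cT_a(\La)}W[F+\Phi]\,.
\ee
We have to bound $\sum_n\|KG_n\|_*^2$. Let $\Xi$ be the complement of $\La_{-1}$. Take $\chi\in C_c^\infty(\La)$ with $0\le\chi\le1$, $\chi=1$ on $\La_{-1}$ and $|\nabla\chi|\le C$. For smooth $\Phi\in H^1$, the choices $F=0$ and $F=-\chi\Phi$ give, by Eq.~\eqref{norms},
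\be\label{semi}
\|\Phi\|_*^2\le W[\Phi]\,,\qquad \|\Phi\|_*^2\le C\|\Phi\|^2_{H^1(\Xi)}\,.
\ee
We also need a geometric bound. For $\rho\ge3$ and $2q>d+1$,
\be\label{geom}
\int_{\La_{-\rho}}dx\int_\Xi dy\,|x-y|^{-2q}\le C\,|\partial\La|\,\rho^{\,d+1-2q}\,.
\ee
It follows by integrating first over $y$, and then over the inner parallel surfaces of $\La$, each of which has area at most $|\partial\La|$.

\medskip\noindent{\it Regular multipliers.} Call a multiplier $A(k)$ regular if $|\partial^\alpha A(k)|\le C\delta^{-1}(1+|k|)^{c-|\alpha|}$ for some fixed $c$ and all $\alpha$. Integration by parts shows that its kernel, together with the derivatives up to second order, is bounded by $C\delta^{-1}|x|^{-q}$ for $|x|\ge1$ and every $q$.

In the convolution $AG_n$ we may insert a cutoff with bounded gradient, equal to $1$ on $\La_{-r}$ and supported in $\La_{-(r-1)}$. Bessel's inequality and the first bound in Eq.~\eqref{norms} then give, for $y\in\Xi$,
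\be
\sum_n\left(|AG_n(y)|^2+|\nabla AG_n(y)|^2\right)\le C\delta^{-3}\int_{\La_{-(r-1)}}|x-y|^{-2q}\,dx\,.
\ee
We integrate over $y$, use Eq.~\eqref{geom} with $r=4\delta^{-1/8}$, and take $q$ large. For every regular $A$ this yields
\be\label{tail}
\sum_n\|AG_n\|^2_{H^1(\Xi)}\le C\,|\partial\La|\,.
\ee

\medskip\noindent{\it High momenta.} Let $\zeta(k)$ be smooth and compactly supported, with $0\le\zeta\le1$ and $\zeta=1$ on a large ball. We show that $(1-\zeta)K$ is regular.

With $Q=(\Om^{-1})_{aa}$ and $P=\Om_{aa}$, we have
\be
W_a^{-1}=\begin{pmatrix}P(QP-\la^2)^{-1}&-i\la(PQ-\la^2)^{-1}\\ i\la(QP-\la^2)^{-1}&Q(PQ-\la^2)^{-1}\end{pmatrix}.
\ee
The matrices $Q$, $P$ and $W_{ab}$ are symbols of finite order that do not depend on $\la$. It therefore suffices to treat $(QP-\la^2)^{-1}$, whose transpose is $(PQ-\la^2)^{-1}$.

The matrices $|k|Q$ and $P/|k|$ are analytic in $z=k^{-2}$ near $z=0$, where they equal the identity. So is the symmetric matrix $P^{1/2}QP^{1/2}$, which is similar to $QP$ through $(P/|k|)^{1/2}$. By Rellich's theorem~\cite{Kato}, its eigenvalues $\nu_i^2$ and its eigenvectors can be chosen analytic in $z$. Each function $\nu_i^2-1\ge0$ either vanishes identically, or is a power of $z$ times an analytic function that is positive at $z=0$.

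For large $k$ it follows that $|\partial_k^\alpha(\nu_i^2-1)|\le C|k|^{-|\alpha|}(\nu_i^2-1)$. Since $\nu_i^2-\la^2\ge\max(\delta,\nu_i^2-1)$, we obtain $|\partial_k^\alpha(\nu_i^2-\la^2)^{-1}|\le C\delta^{-1}|k|^{-|\alpha|}$. Thus $(1-\zeta)K$ is regular, and Eqs.~\eqref{semi} and~\eqref{tail} give
\be\label{high}
\sum_n\|(1-\zeta)KG_n\|_*^2\le C\,|\partial\La|\,.
\ee

\medskip\noindent{\it Low momenta.} Here $K$ can be less smooth, because some $\nu_{k,i}$ may touch $1$. Write $W=B^\dagger B$ with $B=\mathrm{diag}(\sqrt{1+\la},\sqrt{1-\la})\,\Gamma$, where $\Gamma$ is the matrix~\eqref{Gamma} with $\om$ replaced by $\Om$. Let $B_a$ and $B_b$ be the columns of $B$ belonging to the two groups. On compact sets of momenta, all their derivatives are bounded uniformly in $\la$.

Choose a second smooth compactly supported cutoff $0\le\zeta'\le1$, equal to $1$ on the support of $\zeta$. Then
\be
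\zeta KG_n=K'v_n\,,\qquad K'=\zeta'\,W_a^{-1}B_a^\dagger\,,\qquad v_n=\zeta B_bG_n\,.
\ee
The functions $B_bG_n$ are orthonormal in $L^2$. Since $B_aW_a^{-1}B_a^\dagger$ is a projection, $W[K'v]\le\|v\|_2^2$ for every $v$. Put $\rho=4\delta^{-2/3}$, and split $v_n$ into its restrictions to the exterior of $\La$, to the layer $\La\setminus\La_{-\rho}$, and to the interior $\La_{-\rho}$.

The multiplier $\zeta B_b$ is regular, so by Eq.~\eqref{tail} the exterior parts have total squared $L^2$ norm at most $C|\partial\La|$. For the layer, the total squared norm is at most the squared Hilbert-Schmidt norm of $1_{\La\setminus\La_{-\rho}}\,\zeta$. This equals $2N|\La\setminus\La_{-\rho}|\int_k\zeta^2\le C\delta^{-2/3}|\partial\La|$. By the first bound in Eq.~\eqref{semi}, the same estimates hold for the contributions of these two parts to $\sum_n\|\zeta KG_n\|_*^2$.

For the interior part we need the decay of the kernel of $K'$. On the support of $\zeta'$ we have $W_a=B_a^\dagger B_a\ge\delta/C$ and $\|B_aW_a^{-1/2}\|=1$. Therefore
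\be
\|W_a^{-1/2}(\partial^\alpha W_a)W_a^{-1/2}\|\le C\delta^{-|\alpha|/2}\,.
\ee
For $|\alpha|=1$ this follows from $\partial W_a=(\partial B_a)^\dagger B_a+B_a^\dagger\,\partial B_a$. For $|\alpha|\ge2$ it follows from $\|W_a^{-1}\|\le C/\delta$. Repeated differentiation of $W_a^{-1}$ then gives $|\partial^\alpha K'|\le C\delta^{-1-|\alpha|/2}$. The kernel of $K'$ and its gradient are thus bounded by $C\delta^{-1-q/2}|x|^{-q}$ for every $q$.

The $v_n$ are the images of an orthonormal family under a contraction. Hence the second bound in Eq.~\eqref{semi}, a Hilbert-Schmidt estimate and Eq.~\eqref{geom} give
\be
\sum_n\|K'(1_{\La_{-\rho}}v_n)\|_*^2\le C\,\delta^{-2-q}\,\rho^{\,d+1-2q}\,|\partial\La|\le C\,|\partial\La|
\ee
for large $q$. Adding the three low-momentum contributions to Eq.~\eqref{high} proves Eq.~\eqref{lem2}.

\end{document}
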